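# Ground states on a thin fractured strip are one-dimensional: a short proof with an explicit width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Coz and Shakarov proved that the energy ground states of the nonlinear Schrödinger equation on a sufficiently thin strip with an attractive δ-defect do not depend on the transverse variable. We give a one-page proof: replacing a function of negative energy by its transverse root mean square preserves the mass and lowers the energy. The argument uses only the fundamental theorem of calculus, Hölder's inequality and concavity. It also covers the mass-critical power. In the subcritical range it gives an explicit width that is within a factor 9 of the true threshold for all values of the parameters.

## 1. The theorem and its known proofs

Let $\gamma<0$ and $1<p<3$. For complex-valued $\psi\in H^1(S_L)$, where $S_L=\mathbb R\times(0,L)$, put

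$$
E(\psi)=\frac12\int_{S_L}|\nabla\psi|^2+\frac\gamma2\int_0^L|\psi(0,y)|^2\,dy-\frac1{p+1}\int_{S_L}|\psi|^{p+1}.
$$

A *ground state of mass $m$* is a minimizer of $E$ under the constraint $\int|\psi|^2=m$. The main theorem of Le Coz and Shakarov [9] is the following. We use the numbering of the arXiv version.

> **One-dimensional reduction** [9, Theorem 1.4]. For every $\mu>0$ there is $L^*>0$ such that, for $0<L<L^*$, the ground state of mass $\mu L$ does not depend on $y$.

They also prove that ground states exist [9, Theorem 1.2], and that they depend on $y$ when $L$ exceeds a second threshold $L^{**}$ [9, Theorem 1.5]. Their results on action minimizers concern a different variational problem and are not discussed here.

The proof of the reduction in [9] follows the scheme that Terracini, Tzvetkov and Visciglia [14] used on $\mathbb R^d\times M$, with $M$ compact and no defect. It has four stages.

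1. The rescaled minimal energies converge as $L\to0$. This uses explicit formulas for the soliton on the line.
2. The Lagrange multipliers converge, by Pohozaev identities.
3. The minimizers converge strongly in $H^1$. This uses uniqueness for the limiting equation.
4. Testing the Euler–Lagrange equation with $\partial_{yy}\psi$ shows that $\partial_y\psi$ eventually vanishes. This needs regularity up to the defect and the boundary.

The width $L^*$ is obtained by contradiction and is not estimated.

Later work treats related problems by limiting arguments of the same type. Le Coz and Shakarov [10] consider action minimizers on the product of a graph and an interval. Soave, Verzini and Villata [13] consider energy minimizers on the product of $\mathbb R^N$ and a compact graph, without a defect. Their proof uses $W^{2,2}$ regularity and a transverse eigenfunction expansion. They include the mass-critical power and obtain a single threshold, and they point out that the two thresholds of [9] were not shown to coincide.

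On the fractured strip itself, Kikuchi, Shakarov and Tomioka [7] identify the width at which the line soliton loses orbital stability. This is a local property and does not decide global minimality. An earlier reduction theorem, at fixed frequency and without a defect, is due to Berestycki and Wei [2]. I know of no proof of the theorem above other than that of [9], and of no explicit value for $L^*$.

## 2. What is new

From now on $\gamma\le0$, $1<p\le3$ and $\mu>0$. Set

$$
\theta=\frac{p-1}{2}\in(0,1],\qquad c=\frac{\theta}{1+\theta}=\frac{p-1}{p+1}.
$$

Let $S=\mathbb R\times(0,1)$ and $u(x,y)=\psi(x,Ly)$. We write $\|\cdot\|$ for the $L^2$ norm. The constraint $\int|\psi|^2=\mu L$ becomes $\|u\|^2=\mu$, and $2E(\psi)/L$ becomes

$$
F_L(u)=\|u_x\|^2+\frac{\|u_y\|^2}{L^2}-|\gamma|\int_0^1|u(0,y)|^2\,dy-\frac1{1+\theta}\int_S|u|^{2+2\theta}.
$$

We identify $H^1(\mathbb R)$ with the $y$-independent elements of $H^1(S)$. On these, $F_L$ is twice the energy on the line:

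$$
F(v)=\|v'\|^2-|\gamma|\,|v(0)|^2-\frac1{1+\theta}\int_{\mathbb R}|v|^{2+2\theta}.
$$

Let $e_L$ and $e$ be the infima of $F_L$ on $H^1(S)$ and of $F$ on $H^1(\mathbb R)$, both at mass $\mu$. Clearly $e_L\le e$.

Finally, let $A$ be the positive solution of

$$
A^2=|\gamma|A+(\mu A)^\theta .
$$

It exists and is unique, because the right side divided by $A^2$ decreases strictly from $\infty$ to $0$. Put

$$
K=(\mu A)^\theta,\qquad L_0=(cK)^{-1/2}.
$$

**Theorem 1.** *Let $\gamma\le0$, $1<p\le3$, $\mu>0$ and $0<L<L_0$. Let $u\in H^1(S)$ satisfy $\|u\|^2=\mu$ and $F_L(u)\le0$, and define*

$$
v(x)=\Big(\int_0^1|u(x,y)|^2\,dy\Big)^{1/2}.
$$

*Then $v\in H^1(\mathbb R)$, $\|v\|^2=\mu$, and*

$$
F_L(u)\ \ge\ F(v)+\Big(\frac1{L^2}-\frac1{L_0^2}\Big)\|u_y\|^2. \tag{1}
$$

*Moreover $e_L=e$, and every ground state on the strip is independent of $y$. The ground states on the strip are exactly the ground states on the line, extended constantly in $y$.*

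This contains [9, Theorem 1.4], with $L^*=L_0$. The proof uses none of the four stages above. It needs no sequence of minimizers, no differential equation and no information about the soliton, and it does not assume that a minimizer exists.

The case $p=3$ is not covered in [9]. There the width is $L_0=\sqrt{2/(\mu(\mu+|\gamma|))}$. The range of $p$ cannot be enlarged, since for $p>3$ concentrating at a point gives $e_L=-\infty$.

So that nothing has to be imported from [9], we also give short proofs of its Theorems 1.2 and 1.5, the latter in a sharper form. Neither is used in the proof of Theorem 1.

**Theorem 2.** *Let $\gamma<0$ and $\mu>0$.*

*(a) For $1<p\le3$, the infimum $e$ is attained. For $1<p<3$ and every $L>0$, the infimum $e_L$ is attained by a positive function. The corresponding $\psi$ is a weak solution of*
$$-\Delta\psi+\omega\psi+\gamma\delta_0(x)\psi=\psi^p$$
*with Neumann boundary conditions, for some $\omega>\gamma^2/4$.*

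*(b) For $1<p<3$ there is a number $L_c$ with*
$$L_0\le L_c\le\sqrt8\,\pi L_0<9L_0$$
*such that every ground state is independent of $y$ if $L<L_c$, and no ground state is independent of $y$ if $L>L_c$.*

**Credit for the tools.** The ingredients are classical. Taking the square root of a marginal density does not increase kinetic energy, by the Hoffmann-Ostenhof inequality [6]. The same device appears in the tensorization of logarithmic Sobolev inequalities [5]. The variance bound in Step 2 is Popoviciu's inequality, and the $L^4$ bound in Step 3 is Ladyzhenskaya's argument [8].

In Section 4, existence by symmetrization goes back to [11], and the monotonicity argument for a single threshold is standard (see, for example, [3, 10]). Product test functions are also used in [9]. The new point is the direct comparison (1).

## 3. Proof of Theorem 1

Integrating $\big|(|f|^2)'\big|\le2|f||f'|$ gives two elementary bounds:

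$$
\sup|f|^2\le\|f\|\,\|f'\|\qquad\text{for } f\in H^1(\mathbb R), \tag{2}
$$

$$
\max|f|^2-\min|f|^2\le2\|f\|\,\|f'\|\qquad\text{for } f\in H^1(0,1). \tag{3}
$$

For (2), integrate from both $-\infty$ and $+\infty$ and add. These bounds apply to almost every horizontal and vertical slice of a function in $H^1(S)$.

Let $u\in H^1(S)$ with $\|u\|^2=\mu$. For now $L>0$ is arbitrary. Put

$$
v(x)=\|u(x,\cdot)\|,\qquad w(x)=\|u_y(x,\cdot)\|,\qquad a=\frac{\|u_x\|}{\sqrt\mu},\qquad b=\frac{\|u_y\|}{\sqrt\mu}.
$$

**Step 1: the quadratic terms.** For $x_1<x_2$, the triangle inequality in $L^2(0,1)$ gives $|v(x_2)-v(x_1)|\le\int_{x_1}^{x_2}\|u_x(x,\cdot)\|\,dx$. Hence $v\in H^1(\mathbb R)$, and

$$
\|v\|^2=\mu,\qquad v(0)^2=\int_0^1|u(0,y)|^2dy,\qquad \|v'\|\le\|u_x\|,\qquad \sup v^2\le\mu a. \tag{4}
$$

The last bound follows from (2).

**Step 2: the nonlinear term.** Fix $x$ with $u(x,\cdot)\in H^1(0,1)$. The function $|u(x,\cdot)|^2$ has mean $v^2$. By (3), it stays within $vw$ of the midpoint of its range. Its variance is therefore at most $v^2w^2$, that is,

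$$
\int_0^1|u|^4\,dy\le v^4+v^2w^2 .
$$

Since $2+2\theta=2(1-\theta)+4\theta$, Hölder's inequality and the concavity of $t\mapsto t^\theta$ give

$$
\int_0^1|u|^{2+2\theta}dy\ \le\ v^{2(1-\theta)}\big(v^4+v^2w^2\big)^\theta\ \le\ v^{2+2\theta}+\theta\,v^{2\theta}w^2 . \tag{5}
$$

(If $v(x)=0$, all terms vanish.) Integrating in $x$ and using (4), we obtain

$$
F_L(u)\ \ge\ F(v)+\Big(\frac1{L^2}-c(\mu a)^\theta\Big)\|u_y\|^2. \tag{6}
$$

**Step 3: if $L\le L_0$ and $F_L(u)\le0$, then $a\le A$.** By (2) and (3), for almost every $(x,y)$,

$$
|u(x,y)|^2\le\|u(\cdot,y)\|\,\|u_x(\cdot,y)\|\qquad\text{and}\qquad|u(x,y)|^2\le v(x)^2+2v(x)w(x).
$$

Multiply these, integrate, and apply Cauchy–Schwarz in each variable. The result is $\int_S|u|^4\le\mu a\cdot\mu(1+2b)$. By Hölder and concavity as before,

$$
\int_S|u|^{2+2\theta}\le\mu^{1-\theta}\Big(\int_S|u|^4\Big)^\theta\le\mu\,(\mu a)^\theta(1+2\theta b).
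$$

Using (4) for the defect term and $\frac1{1+\theta}=1-c$, and then minimizing over $b$, we get

$$
\begin{aligned}
\frac{F_L(u)}\mu&\ge a^2-|\gamma|a-(1-c)(\mu a)^\theta+\frac{b^2}{L^2}-2c(\mu a)^\theta b\\
&\ge a^2-|\gamma|a-(1-c)(\mu a)^\theta-c^2L^2(\mu a)^{2\theta}.
\end{aligned}\tag{7}
$$

This holds for every $L>0$. Now suppose that $L\le L_0$, so that $cL^2K\le1$, and that $a=tA$ with $t>1$. Since $\theta\le1$,

$$
\frac{F_L(u)}\mu\ge t^2A^2-t|\gamma|A-(1-c)t^\theta K-c\,t^{2\theta}K>t^2\big(A^2-|\gamma|A-K\big)=0 .
$$

This proves the claim.

**Conclusion.** Let $L<L_0$. If $F_L(u)\le0$, Step 3 gives $c(\mu a)^\theta\le cK=L_0^{-2}$, so (6) implies (1).

Next, $e<0$. Indeed, $h_s(x)=\sqrt{\mu s}\,\exp(-s|x|)$ has mass $\mu$, and

$$
\frac{F(h_s)}\mu=s^2-|\gamma|s-\frac{(\mu s)^\theta}{(1+\theta)^2}, \tag{8}
$$

which is negative for small $s>0$.

Thus (1) applies to every $u$ of mass $\mu$ with $F_L(u)\le e$. Since $F(v)\ge e$, it forces $u_y=0$ and $F_L(u)=e$. Therefore $e_L=e$, and the two problems have the same minimizers. ∎

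**Remark.** For $\gamma<0$, the minimizer on the line is known [1] to be unique up to a constant phase, and equal to

$$
\Big[\frac{(p+1)\omega}{2}\operatorname{sech}^2\Big(\frac{(p-1)\sqrt\omega}{2}|x|+\operatorname{artanh}\frac{|\gamma|}{2\sqrt\omega}\Big)\Big]^{1/(p-1)},
$$

where $\omega>\gamma^2/4$ is determined by the mass $\mu$. By Theorem 1, the same formula gives all ground states on the strip for $L<L_0$. No proof in this paper uses it.

## 4. Proof of Theorem 2

### (a) Existence

Let $p<3$ and $L>0$, and let $(u_n)$ be a minimizing sequence for $e_L\le e<0$. Since $2\theta<2$, the second line of (7) bounds $a$ along the sequence, and the first line then bounds $b$. So $(u_n)$ is bounded in $H^1(S)$ and $e_L$ is finite.

Replace each slice $u_n(\cdot,y)$ by the symmetric decreasing rearrangement of its modulus. On the line, this operation preserves $L^q$ norms, does not increase $\|f'\|$, and is a contraction in $L^2$ [12, Section 3.3, Lemma 7.17 and Theorem 3.5]. Applying the last property to difference quotients in $y$ shows that $\|\partial_yu_n\|$ does not increase either. The value $|u_n(0,y)|$ is replaced by $\sup_x|u_n(x,y)|$. The new sequence is therefore still bounded and minimizing.

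The root mean squares $v_n$ are now even and nonincreasing in $|x|$, so $v_n(x)^2\le\mu/(2|x|)$. By (5),

$$
\int_{S\cap\{|x|>R\}}u_n^{2+2\theta}\le\Big(\frac{\mu}{2R}\Big)^\theta\big(\mu+\theta\|\partial_yu_n\|^2\big),
$$

which tends to $0$ as $R\to\infty$, uniformly in $n$. By Rellich's theorem, a subsequence converges to some $u\ge0$ weakly in $H^1(S)$, strongly in $L^2$ on bounded subsets of $S$, and strongly in $L^{2+2\theta}(S)$.

The $v_n$ are bounded in $H^1(\mathbb R)$ and converge in $L^2_{\rm loc}$ to the root mean square $v$ of $u$. Hence they converge locally uniformly, and the defect term converges by (4).

It follows that $F_L(u)\le e_L<0$ and $0<\|u\|^2\le\mu$. With $t=\sqrt\mu/\|u\|\ge1$,

$$
e_L\le F_L(tu)\le t^2F_L(u)\le t^2e_L .
$$

Since $e_L<0$, this forces $t=1$, so $u$ is a minimizer.

The same argument within the class of $y$-independent functions shows that $e$ is attained. There $b=0$, so the first line of (7) bounds $a$ for $p=3$ as well.

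The Lagrange multiplier rule gives the weak Neumann equation

$$
-u_{xx}-L^{-2}u_{yy}+\omega u+\gamma\delta_0(x)u=u^p .
$$

Test it with $\chi(x)=\exp(\gamma|x|/2)$, which satisfies $-\chi''+\gamma\delta_0\chi=-\frac{\gamma^2}4\chi$. This gives

$$
\Big(\omega-\frac{\gamma^2}4\Big)\int_Su\chi=\int_Su^p\chi>0,
$$

so $\omega>\gamma^2/4$.

Since $\gamma<0$, the function $u$ is a nonzero nonnegative weak supersolution of $-\partial_{xx}-L^{-2}\partial_{yy}+\omega$. It remains one after even reflection across the edges of the strip. By the weak Harnack inequality [4, Theorem 8.18], such a function is locally bounded below by positive constants. ∎

### (b) The threshold

Let $L_c=\sup\{L:e_L=e\}$. By Theorem 1, $L_c\ge L_0$.

If $L>L_c$, then $e_L<e$, so no ground state is independent of $y$. If $L<L_c$, choose $L'>L$ with $e_{L'}=e$. A minimizer $u$ for $e_L$ with $u_y\ne0$ would give

$$
e\le F_{L'}(u)<F_L(u)=e_L\le e,
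$$

which is impossible.

It remains to bound $L_c$ from above. Let $\phi$ attain $e$, and put $P=\mu^{-1}\int_{\mathbb R}|\phi|^{2+2\theta}>0$. For small $\varepsilon$, the function $u_\varepsilon=\phi(x)\sqrt{1+\varepsilon\cos\pi y}$ has mass $\mu$, and Taylor expansion gives

$$
F_L(u_\varepsilon)=e+\frac{\mu\varepsilon^2}{8}\Big(\frac{\pi^2}{L^2}-2\theta P\Big)+O(\varepsilon^3).
$$

Thus $L_c^2\le\pi^2/(2\theta P)<\infty$, which already proves [9, Theorem 1.5].

To compare this bound with $L_0$, note that (2) gives $\|\phi'\|^2-|\gamma||\phi(0)|^2\ge-\mu\gamma^2/4$. Hence $e/\mu\ge-\gamma^2/4-P/(1+\theta)$. Combining this with $e\le F(h_s)$ and (8), we get, for every $s>0$,

$$
(1+\theta)P\ge(\mu s)^\theta-(1+\theta)^2\Big(s-\frac{|\gamma|}2\Big)^2 .
$$

We have $A(A-|\gamma|)=K$, so $A>|\gamma|$ and $(A-|\gamma|)^2\le K$. Choose $s=\frac{|\gamma|}2+\frac{A-|\gamma|}8\ge\frac A8$. Since $\theta\le1$,

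$$
(1+\theta)P\ge\frac K8-\frac{4K}{64}=\frac K{16}.
$$

Therefore $2\theta P\ge cK/8=1/(8L_0^2)$, and $L_c^2\le8\pi^2L_0^2$. ∎
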